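\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{A Short Analysis of Robustified Greedy\\ for Online Transportation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{online transportation}, each request in a sequence must be assigned, on
arrival, to one of $k$ capacitated servers in a metric space. Seth, Das, and
Raghvendra proved that their \emph{Robustified Greedy} (RG) algorithm is
$(6.6604k-2.89)$-competitive by following the dual weights of a primal-dual
implementation.

We give a short, self-contained proof that works directly from the rule defining
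RG. It consists of one exchange argument and one potential function, and it
maintains no dual weights. The proof allows arbitrary tie-breaking and covers the
$11.66k$ bound for Robust Matching in the same calculation. A few more lines
sharpen the guarantee for RG to $6.6604(k-1)+1$.
\end{abstract}

\section{Introduction}

An instance of the \emph{online metric transportation problem} has a set $S$ of
$k$ servers in a metric space, with positive integer capacities $b_s$ that sum to
$n$. Requests $r_1,\ldots,r_n$ are revealed one by one. Each must be sent at once,
and permanently, to a server with capacity left, at a cost equal to the distance
between them. An algorithm is \emph{$\rho$-competitive} if its total cost $\ALG$
never exceeds $\rho$ times the cost $\OPT$ of the best offline assignment.

With unit capacities, the best deterministic ratio is
$2k-1$~\citep{kp93,kmv94}, and \citet{kp98} conjectured the same for arbitrary
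capacities. The first bounds linear in $k$ were $8k-5$, by \citet{hi25}, and
$8k-7$, by \citet{ampu26}. Both come from searching a spanning tree of the
servers, a method that \citet{jeang26} has refined to about $5.64(k-1)+1$. A later
version of the paper of Arndt et al.\ announces the optimal ratio in its
title~\citep{ampu26b}; we have not examined that argument.

A second line of work uses augmenting paths. The Robust Matching (RM) algorithm of
\citet{r16} lets an auxiliary offline matching guide its online choices.
\citet{sdr26} added a discount for nearest-server assignments, obtaining
\emph{Robustified Greedy} (RG), and proved ratios of $6.6604k-2.89$ for RG and
$11.66k$ for RM. \citet{dr26} have since given bounds for RM that are sublinear in
$k$ in doubling spaces.

The spanning-tree bounds concern other algorithms, and to our knowledge the
original proof is the only one for RG. That proof implements RG by Dijkstra
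searches and dual updates. It verifies that the updates preserve feasibility and
select a minimum path. It then shows that greedy edges persist with unchanged dual
sums, bounds the dual objective, and bounds the distances to free servers by a
flow decomposition. None of these objects occurs in the definition of RG, which
suggests a question:
\begin{quote}
\emph{Does the guarantee of RG follow directly from its rule for choosing a path?}
\end{quote}

\noindent
\textbf{Our Contribution.}
We show that it does. RG has two parameters $t$ and $\alpha$, and we prove the main
theorem of \citet{sdr26} with their values.

\begin{theorem}\label{thm:main}
For $t=2+\sqrt5$ and $\alpha=\sqrt t$, RG is $(6.6604k-2.89)$-competitive, however
it breaks ties.
\end{theorem}

The set of free servers stays fixed during each of $k$ epochs. An exchange argument
shows that the offline matching remains cheap even if its edges at free servers are
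counted $\alpha$ times (Lemma~\ref{lem:exchange}). We correct this cost by the
distances to the free servers and obtain a potential that always lies between $0$
and $(t+1)\OPT$ (Lemma~\ref{lem:range}). Its growth pays for the selected paths
(Lemma~\ref{lem:growth}). The same three lemmas give a little more.

\begin{theorem}[General parameters]\label{thm:general}
For $t>1$ and $\sqrt t\le\alpha\le t$, and for any tie-breaking,
\[
\ALG\le\Bigl(1+\frac{2\alpha(t+1)}{t-1}\,(k-1)\Bigr)\OPT .
\]
\end{theorem}

The epochs, the extra weight on greedy edges, and the comparison with the nearest
free server are ideas of \citet{sdr26}. Recovering the length of a path from its
net-cost is due to \citet{r16}. Our exchange argument adapts the textbook proof
that shortest augmenting paths preserve optimality
\citep[Section~17.2]{schrijver03}; for a related induction on net-costs, see
\citet{ops26}. Our use of a distance function is the easy direction of
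Kantorovich--Rubinstein duality. What we add is the invariant of
Lemma~\ref{lem:exchange}, which replaces the primal-dual analysis and the
persistence of edges, and the single potential, which replaces the separate budgets
for greedy edges and nearest-server distances. No cited result is used in the
proofs.

\paragraph{Preliminaries.}
An edge $e=(r,s)$ joins a request to a server and has length $d(e)=d(r,s)$. We
write $w(E)$ for the total length of an edge set $E$, and $\oplus$ for symmetric
difference. A \emph{matching of} a set of requests has one edge at each of these
requests, no edge at any other request, and at most $b_s$ edges at each server $s$.
A server is \emph{saturated} if it has exactly $b_s$ edges, and \emph{free}
otherwise.

An \emph{augmenting path} for a matching $A$ is a simple path from an unmatched
request to a free server whose edges lie alternately outside and inside $A$. It is
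\emph{direct} if it has only one edge. Its \emph{net-cost} is
\[
\phi(P)=
\begin{cases}
\alpha\,w(P) & \text{if $P$ is direct},\\
t\,w(P\setminus A)-w(P\cap A) & \text{otherwise}.
\end{cases}
\]
We assume throughout that $t>1$ and $\sqrt t\le\alpha\le t$.

\section{Robustified Greedy Algorithm}

RG keeps an offline matching, starting from $M_0^*=\emptyset$. It serves $r_i$ as
follows.
\begin{enumerate}
\item Among the augmenting paths for $M_{i-1}^*$ that start at $r_i$, choose any
path $P_i$ of least net-cost.
\item Set $M_i^*=M_{i-1}^*\oplus P_i$, and send $r_i$ to the last server of $P_i$.
\end{enumerate}
The online assignment and $M_i^*$ place the same load on every server, so the
assignment is feasible. The case $\alpha=t$ is RM.

Let $I_i=w(P_i\setminus M_{i-1}^*)$ and $D_i=w(P_i\cap M_{i-1}^*)$ be the lengths
inserted and deleted at arrival $i$. Serving $r_i$ costs at most $w(P_i)$ by the
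triangle inequality, and $M_n^*$ matches all requests. Hence
\begin{equation}\label{eq:totals}
\ALG\le\sum_{i=1}^n(I_i+D_i),
\qquad
\sum_{i=1}^n(I_i-D_i)=w(M_n^*)\ge\OPT .
\end{equation}

\section{An Exchange Property}

\textbf{Saturation Epochs.}
An \emph{epoch} is a maximal run of arrivals that find the same set $F$ of free
servers. Its last arrival saturates exactly one server, so there are $k$ epochs.
For the epoch with free set $F$, define
\[
c(r,s)=
\begin{cases}
\alpha\,d(r,s) & \text{if } s\in F,\\
d(r,s) & \text{otherwise},
\end{cases}
\qquad\qquad
\Delta(A,N)=t\,w(N\setminus A)-c(A\setminus N),
\]
where $A$ and $N$ are edge sets and $c$ is summed over edges. Note that
$d\le c\le t\,d$. The phrase \emph{throughout the epoch} means before its first
arrival and after each of its arrivals, with $F$ and $c$ held fixed.

\begin{lemma}[Exchange property]\label{lem:exchange}
Throughout each epoch, the offline matching $M^*$ satisfies $\Delta(M^*,N)\ge0$ for
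every matching $N$ of the requests that have arrived. Moreover,
$c(P_i\cap M_{i-1}^*)=D_i$ for each arrival $i$ of the epoch.
\end{lemma}

\begin{proof}
We use induction on time. Initially $M^*$ and $N$ are empty. When a new epoch
begins, $F$ shrinks, so $c$ can only fall and $\Delta$ can only rise. Now consider
arrival $i$. Put $A=M_{i-1}^*$, and let $N$ be a matching of $r_1,\ldots,r_i$.

Direct the edges of $N\setminus A$ toward the servers and those of $A\setminus N$
toward the requests. Then $r_i$ has one outgoing edge and no incoming edge, and
every earlier request is balanced. A server outside $F$ is saturated in $A$, so it
has at least as many outgoing as incoming edges. A walk from $r_i$ that repeats no
edge can therefore be extended until it first reaches $F$. Erasing its cycles
leaves an augmenting path $Q\subseteq A\oplus N$ that meets $F$ only at its end. In
particular, $c=d$ on $Q\cap A$.

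Passing from $N$ to $N\oplus Q$ unmatches $r_i$, lowers the load of one server, and
preserves all other degrees. So $N\oplus Q$ is a matching of $r_1,\ldots,r_{i-1}$.
By induction and the choice of $P_i$,
\begin{equation}\label{eq:margin}
\Delta(A,N)=\Delta(A,N\oplus Q)+t\,w(Q\setminus A)-w(Q\cap A)
\ge\phi(Q)\ge\phi(P_i).
\end{equation}

Inserting an edge $e$ into $A$ lowers $\Delta(A,N)$ by $t\,d(e)$ if $e\in N$, and by
$c(e)$ otherwise. Deleting an edge has the opposite effect. Both amounts lie between
$d(e)$ and $t\,d(e)$, so augmenting along $P_i$ lowers $\Delta$ by at most
$tI_i-D_i$. If $P_i$ is not direct, this equals $\phi(P_i)$. If $P_i=\{e\}$ with
$e\notin N$, the drop is $c(e)=\phi(P_i)$. In both cases \eqref{eq:margin} gives
$\Delta(M_i^*,N)\ge0$. If $P_i=\{e\}$ with $e\in N$, then
$\Delta(M_i^*,N)=\Delta(A,N\setminus\{e\})\ge0$ by induction.

The second claim is trivial for a direct path. Otherwise, \eqref{eq:margin} with
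$N=M_i^*$ reads $tI_i-c(P_i\cap A)\ge tI_i-D_i$, and $c\ge d$ forces equality.
\end{proof}

\section{Competitive Ratio}

Fix an epoch, and let $f(x)=\min_{s\in F}d(x,s)$. The \emph{potential} of a matching
$A$ is
\[
\Psi(A)=\sum_{(r,s)\in A}\bigl(c(r,s)+f(r)-f(s)\bigr).
\]

\begin{lemma}[Range of the potential]\label{lem:range}
Throughout the epoch, $0\le\Psi(M^*)\le(t+1)\OPT$.
\end{lemma}

\begin{proof}
The triangle inequality gives $|f(r)-f(s)|\le d(r,s)\le c(r,s)$, so every term of
$\Psi$ is nonnegative. For the upper bound, restrict an optimal matching to the
requests that have arrived, and call the result $N$. By Lemma~\ref{lem:exchange},
\[
c(M^*)\le c(M^*\cap N)+t\,w(N\setminus M^*)\le t\,w(N).
\]
The two matchings cover the same requests, and $M^*$ saturates every server with
$f(s)>0$. Therefore
\[
\sum_{(r,s)\in M^*}\bigl(f(r)-f(s)\bigr)
\le\sum_{(r,s)\in N}\bigl(f(r)-f(s)\bigr)\le w(N).
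\]
Add the two bounds and use $w(N)\le\OPT$.
\end{proof}

\begin{lemma}[Growth of the potential]\label{lem:growth}
Each arrival $i$ of the epoch raises $\alpha\Psi(M^*)$ by at least
\[
g_i:=(t+\alpha)I_i-(\alpha+1)D_i .
\]
\end{lemma}

\begin{proof}
The augmentation matches $r_i$ and changes the load of just one server, at which $f$
vanishes. By the second claim of Lemma~\ref{lem:exchange}, the rise in
$\alpha\Psi(M^*)$ is therefore
\[
\alpha f(r_i)+\alpha\,c(P_i\setminus M_{i-1}^*)-\alpha D_i .
\]
RG could have chosen the edge to a nearest free server, so
$\alpha f(r_i)\ge\phi(P_i)$. If $P_i$ is not direct, the rise is at least
$(tI_i-D_i)+\alpha I_i-\alpha D_i=g_i$. If $P_i$ is direct, then $D_i=0$ and the
rise is at least $\alpha I_i+\alpha^2I_i\ge g_i$, because $\alpha^2\ge t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:range} and~\ref{lem:growth}, the $g_i$ of one epoch sum to at
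most $\alpha(t+1)\OPT$. Summing the identity
$(t-1)(I_i+D_i)=2g_i-(t+2\alpha+1)(I_i-D_i)$ and using \eqref{eq:totals} gives
\begin{equation}\label{eq:final}
(t-1)\ALG\le2\sum_{i=1}^n g_i-(t+2\alpha+1)\OPT .
\end{equation}
As there are $k$ epochs,
\[
\ALG\le\Bigl(\frac{2\alpha(t+1)}{t-1}\,k-\frac{t+2\alpha+1}{t-1}\Bigr)\OPT .
\]
For $t=2+\sqrt5$ and $\alpha=\sqrt t$, the two fractions are $6.66038\ldots$ and
$2.89005\ldots$.
\end{proof}

\subsection{Tighter Analysis Using the First Epoch}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
In the first epoch $F=S$, so $c=\alpha d$. Since $\alpha>1$, the second claim of
Lemma~\ref{lem:exchange} gives $D_i=0$. Hence
$\alpha I_i\le\phi(P_i)\le\alpha f(r_i)$, and $f(r_i)$ is at most the length of the
optimal edge at $r_i$. The $g_i$ of this epoch thus sum to at most $(t+\alpha)\OPT$.
Each of the other $k-1$ epochs contributes at most $\alpha(t+1)\OPT$, and
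\eqref{eq:final} becomes
\[
(t-1)\ALG\le\bigl(t-1+2\alpha(t+1)(k-1)\bigr)\OPT . \qedhere
\]
\end{proof}

With the parameters of Theorem~\ref{thm:main}, the ratio is at most
$6.6604(k-1)+1$. With $\alpha=t=1+\sqrt2$, it is at most
$(6+4\sqrt2)(k-1)+1<11.66k$, which is the bound that \citet{sdr26} prove for RM by a
separate calculation.

\section{Conclusion}

The guarantee of RG rests on two comparisons. Comparing the selected path with a
path inside $M^*\oplus N$ keeps the potential bounded, and comparing it with the
edge to a nearest free server makes the potential grow. We have not improved the
coefficient of $k$, and we do not know whether it is tight for RG.

\section*{AI use statement}

This paper, including its proofs, was produced by an AI system. The proofs have not
been formally verified.

\end{document}
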